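\documentclass{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem \ref{thm:counterexample}}
\newtheorem*{thmB}{Theorem \ref{thm:hyperbolic}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\begin{document}
\title[Vacuum and chronological extensions]{An extendible vacuum spacetime with no vacuum or chronological extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In answer to a 1970 question of Geroch, we construct in each dimension $n\geq4$ an extendible, stably causal vacuum spacetime all of whose proper extensions contain both matter and closed timelike curves.
We also show that no such example is globally hyperbolic: an extendible, globally hyperbolic vacuum spacetime has a proper extension which is vacuum and causal, however rough its Cauchy horizon.
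\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
A spacetime is usually not called singular until it has been extended as far as possible.
The extensions of physical interest, however, obey field equations and forbid travel into the past.
Take for instance the region $\rho>1$ around a spinning string, with flat metric
$$-(dt+d\phi)^2+\rho^2d\phi^2+d\rho^2+dz^2.$$
Causality partially orders this region, and it partially orders a small ball about a point at which $\rho=1$.
Yet the union of the two sets contains a closed timelike curve.
A spacetime might thus have extensions without having any acceptable ones.

Geroch \cite{geroch} asked for which properties an extendible spacetime with the property must have a proper extension with the same property.
He expected a positive answer for two of them: solving the vacuum Einstein equations, and having no closed timelike curves.
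Fifty years later, both cases are recorded as open in \cite{manchak:book,manchak:collections}.
The answer is negative for the weak energy condition \cite{manchak:inextendibility} and for the absence of closed causal curves \cite{manchak:collections}.
In the positive direction, Krasnikov \cite{krasnikov} constructs maximal extensions whose closed causal curves all lie in the past of the original spacetime.
The closest work is the preprint \cite{ammns}, cited here from memory, which refutes the chronological case by deleting a fractal from Minkowski space with periodic time.
We therefore claim no priority for that case by itself.
That example has a flat extension, and to our knowledge the vacuum case has remained open.
We settle it in \S\ref{sec:cylinders} with an example which defeats both expectations at once.
All metrics, including those of extensions, are smooth.

\begin{thmA}
For each $n\geq4$, there exists an extendible, stationary, stably causal vacuum spacetime of dimension $n$, every proper extension of which contains both a closed timelike curve and a point at which the Ricci tensor is non-zero.
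\end{thmA}

We describe causality in the language of Krishnan \cite{krishnan}.
A \textit{stream} records time as a separate preorder on each open set, and the preorder on a union is generated by the preorders on its parts.
When a small patch $V$ is attached to a spacetime $M$, the outcome then depends on how the overlap sits in the order of $V$.
In our example, causal curves can leave the overlap and return to it.
Such curves close loops, and null geodesics grazing the boundary carry the symmetries of $M$ into any vacuum patch.
When the overlap is instead a lower set of $V$, nothing returns from the new region, and we can alter the metric there without disturbing $M$.
We show in \S\ref{sec:horizons} that compactness of bounded intervals forces this second situation.

\begin{thmB}
Every extendible, globally hyperbolic vacuum spacetime of dimension $n\geq3$ has a proper extension which is vacuum and causal.
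\end{thmB}

In particular, the smooth formulation of strong cosmic censorship does not depend on whether extensions are required to solve the vacuum equations.
Vacuum extensions across smooth null hypersurfaces, and extensions of initial data across smooth boundaries, are available from \cite{rendall,chrusciel.cong}.
A Cauchy horizon, though, can fail to be differentiable on a dense set \cite{chrusciel.galloway}, and Theorem \ref{thm:hyperbolic} assumes no regularity of the boundary.

Streams enter through the identity (\ref{eqn:cosheaf}), used in Lemma \ref{lem:gluing}.
The analysis rests on the extension of Killing fields in \cite{ik}, the analyticity of stationary vacuum metrics in \cite{mzh}, and the conical solution operators of \cite{mao.tao}.
Example \ref{eg:string} treats the spinning string, and Examples \ref{eg:no.horizon} and \ref{eg:censorship} compare the two theorems.
We list what remains open in \S\ref{sec:future}.

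\section{Spacetimes as streams}\label{sec:streams}
We fix our causal notation in \S\ref{subsec:conventions} and compare different extensions of one spacetime in \S\ref{subsec:extensions}.

\subsection{Some causal conventions}\label{subsec:conventions}
A \textit{spacetime} is a connected Hausdorff manifold without boundary, equipped with a smooth time-oriented metric of signature $(-,+,\ldots,+)$.
It is \textit{vacuum} if its Ricci tensor vanishes.
We refer to \cite{he,minguzzi} for elementary causality theory.

\begin{defn}
Consider an open subset $U$ of a spacetime.
Write $x\leqslant_Uy$ if $x=y\in U$ or some future-directed causal curve in $U$ runs from $x$ to $y$.
Write $x\ll_Uy$ if some future-directed timelike curve in $U$ does so.
The \textit{bounded intervals} of $U$ are the sets
$$[x,y]_U=\{z\;|\;x\leqslant_Uz\leqslant_Uy\}.$$
A subset $P\subset U$ is a \textit{lower set} of $U$ if $x\in P$ whenever $x\leqslant_Uy\in P$.
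\end{defn}

A curve in a union of open sets breaks into finitely many pieces, each inside one of the sets.
Therefore $U\mapsto\;\leqslant_U$ is a \textit{circulation} in the sense of \cite[Definition 3.1]{krishnan}, as noted in \cite{krishnan.north}.
In particular
\begin{equation}\label{eqn:cosheaf}
\leqslant_{U\cup V}\;=\;\leqslant_U\vee\leqslant_V,
\end{equation}
where the right side denotes the preorder generated by $\leqslant_U$ and $\leqslant_V$.

A spacetime $M$ is \textit{chronological} if it has no closed timelike curves, \textit{causal} if $\leqslant_M$ is a partial order, and \textit{stably causal} if some smooth function has positive derivative along all future-directed causal vectors.
It is \textit{globally hyperbolic} if it is causal and its bounded intervals are compact.

Call an open set \textit{simple} if it is both convex normal and globally hyperbolic.
Each point has arbitrarily small simple neighborhoods.
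In a simple set $C$, the graph of $\leqslant_C$ is closed, and two points are causally or chronologically related exactly when the geodesic between them is respectively causal or timelike.

\begin{lem}\label{lem:dense}
If $C$ is simple and $x\ll_Cy$, then the points $z$ satisfying $x\ll_Cz\ll_Cy$ are dense in $[x,y]_C$.
\end{lem}
\begin{proof}
Consider $z\in[x,y]_C$.
If $x\ll_Cz$, move $z$ slightly to the past.
If $z\ll_Cy$, move $z$ slightly to the future.
Otherwise the geodesics from $x$ to $z$ and from $z$ to $y$ are null.
Their future tangents $k_1,k_2$ at $z$ are not parallel because $x\ll_Cy$.
Then $g(k_2-k_1,k_1)<0<g(k_2-k_1,k_2)$, and we can move $z$ in the direction $k_2-k_1$.
\end{proof}

\subsection{Extensions and boundaries}\label{subsec:extensions}
An \textit{extension} of $M$ is a spacetime $N$ containing $M$, with its metric and time orientation, as an open subset.
The extension is \textit{proper} if $N\neq M$, and $M$ is \textit{extendible} if it has a proper extension.
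Our two theorems also hold if extensions which are not time-orientable are allowed, as one sees by passing to double covers.
The following observation is standard.

\begin{lem}\label{lem:exit}
For each proper extension $N$ of $M$, there exists a timelike geodesic $c:[0,1]\rightarrow N$ such that $c([0,1))\subset M$ and $c(1)\notin M$.
\end{lem}
\begin{proof}
Take a boundary point $b$ of $M$, a simple neighborhood $C$ of $b$, and a point $z\ll_Cb$.
If $z\in M$, follow the geodesic from $z$ to $b$.
Otherwise follow the geodesic to $z$ from a point of $M$ near $b$.
In either case, stop at the first point outside $M$.
\end{proof}

A smooth boundary in one extension reappears locally in every other extension.
See \cite{chrusciel:boundary} for more general results of this kind.

\begin{lem}\label{lem:rigidity}
Consider an extension $N$ of $M$ such that $M=\{w>0\}$ for a smooth function $w:N\rightarrow\R$ having $0$ as a regular value.
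Suppose that every affinely parametrized geodesic $[0,1)\rightarrow M$ has a limit in $N$.
For each proper extension $M'$ of $M$, there exist a point $b\in w^{-1}(0)$, an open neighborhood $V$ of $b$ in $N$, and a smooth open embedding
$$\Phi:V\rightarrow M'$$
restricting to the identity on $V\cap M$.
\end{lem}
\begin{proof}
Write $\exp$ and $\exp'$ for the exponential maps of $N$ and $M'$.
Lemma \ref{lem:exit} gives $x\in M$ and $v\in T_xM$ such that $\exp'_x(\lambda v)$ first leaves $M$ at $\lambda=1$.
This geodesic has a limit in $N$, and the limit lies outside $M$ because $M'$ is Hausdorff.
A geodesic continues through its limit, so $\exp_x(v)$ is defined and lies in $w^{-1}(0)$.
After sliding $x$ along the geodesic, we can assume that $\exp_x$ and $\exp'_x$ are local diffeomorphisms on a convex open neighborhood $W$ of the segment $[0,1]v$.

The zero set $A$ of $w\circ\exp_x$ in $W$ is a hypersurface missing $0$, and $w\circ\exp_x<0$ on a non-empty open subset of $W$.
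Sard's Theorem, applied to the radial projection of $A$ to a sphere, gives a ray from $0$ which meets that open subset and is nowhere tangent to $A$.
Let $u$ be the first point of the ray in $A$.

Consider $u'$ near $u$ with $\exp_x(u')\in M$.
By transversality $\exp_x([0,1]u')\subset M$, and hence $\exp'_x(u')=\exp_x(u')$.
We can thus take $b=\exp_x(u)$ and $\Phi=\exp'_x\circ\exp_x^{-1}$, using the local inverse near $u$.
\end{proof}

The embedding $\Phi$ need not be isometric outside $M$.
However, the metric it pulls back from $M'$ agrees with the metric of $N$ to infinite order along $V\cap w^{-1}(0)$.

\section{Rotating cylinders}\label{sec:cylinders}
We introduce a class of spacetimes in \S\ref{subsec:cylinders} and show that their proper extensions are never chronological.
We then find vacuum members of the class with no proper vacuum extensions in \S\ref{subsec:vacuum}.

\subsection{Cylinders: definition and causality}\label{subsec:cylinders}
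Fix $n\geq4$ and let $m=n-3$.

\begin{defn}\label{defn:cylinder}
Consider a smooth positive function $R$ on $\R$ and let
$$\Omega=\{(\rho,z)\in\R^2\;|\;\rho>R(z)\}.$$
A \textit{cylinder with profile $R$} is the manifold $M=\R\times(\R/2\pi\mathbb{Z})\times\R^{m-1}\times\Omega$, with coordinates $(t,\phi,y,\rho,z)$, time orientation $\partial_t$, and a metric
\begin{equation}\label{eqn:metric}
g=e^{2\psi}\Big(-(dt+d\phi)^2+e^{2w}(d\phi^2+|dy|^2)+e^{2\beta}(d\rho^2+dz^2)\Big).
\end{equation}
Here $\psi,w,\beta$ are smooth functions on $\bar\Omega$ such that
\begin{enumerate}
\item[(i)] $w=0$ on $\partial\Omega$ and $\partial_\rho w>0$ on $\bar\Omega$; and
\item[(ii)] $e^{-\psi-\beta}(1+e^{-\psi})\leq C\rho$ for some constant $C$.
\end{enumerate}
\end{defn}

Extend $\psi,w,\beta$ smoothly to a connected neighborhood of $\bar\Omega$, small enough that $w<0$ outside $\bar\Omega$.
Formula (\ref{eqn:metric}) then defines a proper extension $N$ in which $M=\{w>0\}$.
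We write $\partial M$ for the boundary $\{w=0\}$ of $M$ in $N$.
It is timelike, and the orbits of $\partial_\phi$ in it are closed null curves.

\begin{lem}\label{lem:cylinders}
Every cylinder $M$ is stationary, stably causal, and extendible, and $M\subset N$ satisfies the hypotheses of Lemma \ref{lem:rigidity}.
\end{lem}
\begin{proof}
The field $\partial_t$ is a complete timelike Killing field.
Every future-directed causal vector satisfies $dt+d\phi>0$ and $dt+d\phi\geq e^w|d\phi|$.
Hence $dt>0$ on such vectors wherever $w>0$.

Consider a geodesic $c:[0,1)\rightarrow M$.
The quantities
$$E=e^{2\psi}(\dot t+\dot\phi),\quad e^{2\psi+2w}\dot\phi,\quad e^{2\psi+2w}\dot y,\quad \kappa=g(\dot c,\dot c)$$
are constant, and
$$e^{2\psi+2\beta}(\dot\rho^2+\dot z^2)\leq|\kappa|+E^2e^{-2\psi}.$$
Thus $|\dot\rho|+|\dot z|\leq C'\rho$ by (ii).
It follows that $\rho$ is bounded and that $(\rho,z)$ converges in $\bar\Omega$.
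Then $\dot t,\dot\phi,\dot y$ are bounded too, and so $c$ converges in $N$.
\end{proof}

A circuit just outside $\partial M$ takes arbitrarily little time $t$.
Any excursion across $\partial M$, however short, can win that time back.

\begin{prop}\label{prop:loops}
Every proper extension of a cylinder contains a closed timelike curve.
\end{prop}
\begin{proof}
Consider a proper extension $M'$ of a cylinder $M$.
Take $b,V,\Phi$ as in Lemma \ref{lem:rigidity}, and let $g'$ denote the pullback to $V$ of the metric of $M'$.
Use $(t,\phi,y,w,z)$ as coordinates near $\partial M$.
By rotational symmetry, we can assume $b=(t_0,0,y_0,0,z_0)$.
Choose $0<\delta<\pi$ such that $V$ contains the arc $|\phi|\leq\delta$ of the orbit of $\partial_\phi$ through $b$.

Choose a smooth function $\chi$ on $\R/2\pi\mathbb{Z}$ which has mean value $-1$ and is positive for $\delta/2\leq|\phi|\leq\pi$.
There is a periodic function $\theta$ satisfying $\theta'=\chi+1$.
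For small $\eta>0$, define a loop in $N$ by
$$c(\phi)=(t_0+\eta\theta(\phi),\;\phi,\;y_0,\;\eta\chi(\phi),\;z_0).$$
Then $d\rho/d\phi=O(\eta)$ along $c$, and hence
$$e^{-2\psi}g(\dot c,\dot c)=-(1+\eta\theta')^2+e^{2\eta\chi}+O(\eta^2)=-2\eta+O(\eta^2)$$
uniformly in $\phi$.
The part $|\phi|\geq\delta/2$ of $c$ is therefore a timelike curve in $M$.
The part $|\phi|\leq\delta$ lies in a fixed compact subset of $V$, on which $g'-g=O(w^2)$.
That part is therefore timelike for $g'$.
The map $\Phi$ is the identity where the two parts overlap, and so
$$c(-\delta)\ll_{\Phi(V)}c(\delta)\ll_Mc(-\delta)$$
in $M'$.
\end{proof}

\begin{eg}[Spinning strings]\label{eg:string}
The choices $R=1$, $\psi=\beta=0$, and $w=\log\rho$ give the region of \S\ref{sec:intro}, whose metric goes back to \cite{djt}.
This spacetime is flat, stably causal, and extendible, and none of its proper extensions is chronological by Proposition \ref{prop:loops}.
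It does have a flat extension.
\end{eg}

\subsection{Vacuum cylinders}\label{subsec:vacuum}
We use three results from the literature.

\begin{enumerate}
\item[(W)] \textit{Weyl metrics} \cite{emparan.reall}.
Let $U_0,\ldots,U_m$ be solutions of
\begin{equation}\label{eqn:laplace}
\partial_\rho^2U+\rho^{-1}\partial_\rho U+\partial_z^2U=0
\end{equation}
with sum $\log\rho$.
Then the $1$-form
$$\Big(-\frac1{2\rho}+\frac\rho2\sum_i\big((\partial_\rho U_i)^2-(\partial_zU_i)^2\big)\Big)d\rho+\Big(\rho\sum_i\partial_\rho U_i\,\partial_zU_i\Big)dz$$
is closed.
For each primitive $\nu$ of it, the following metric is vacuum:
$$-e^{2U_0}dx_0^2+\sum_{i=1}^me^{2U_i}dx_i^2+e^{2\nu}(d\rho^2+dz^2).$$

\item[(K)] \textit{Extension of Killing fields} \cite[Theorem 1.2]{ik}.
Let $w$ be a smooth function on a Lorentzian manifold, with $w(b)=0$ and $dw(b)\neq0$.
The set $\{w>0\}$ is \textit{strongly pseudoconvex} at $b$ if $\nabla^2w(X,X)>0$ for every non-zero null vector $X$ at $b$ satisfying $dw(X)=0$.
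If this condition holds and the manifold is vacuum, then every Killing field on $\{w>0\}$ extends as a Killing field to a neighborhood of $b$.

\item[(A)] \textit{Analyticity} \cite{mzh}; see also \cite{chrusciel:analyticity} for general dimensions.
A vacuum metric is real analytic, in suitable smooth coordinates, near each point at which it has a timelike Killing field.
\end{enumerate}

In a Weyl metric the function $w$ is harmonic.
We can therefore prescribe its zero set, the surface of closed null curves, by solving a Dirichlet problem.

\begin{lem}\label{lem:existence}
For each smooth $2\pi$-periodic function $f$ and each sufficiently small $\epsilon>0$, there exists a vacuum cylinder with profile $1+\epsilon f$ which is strongly pseudoconvex at every point of $\partial M$.
\end{lem}
\begin{proof}
Equation (\ref{eqn:laplace}) is Laplace's equation for rotationally symmetric functions on $\R^2\times(\R/2\pi\mathbb{Z})$.
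Solve it on $\Omega\cap\{\rho<j\}$ with boundary values $\log\rho$ on $\partial\Omega$ and $0$ on $\{\rho=j\}$.
The solutions are $O(\epsilon)$, uniformly in $j$, by the maximum principle.
By Schauder estimates, a subsequence converges as $j\rightarrow\infty$ to a solution $u=O(\epsilon)$ which is smooth on $\bar\Omega$, periodic in $z$, and equal to $\log\rho$ on $\partial\Omega$.

The boundary values are $O(\epsilon)$ in $C^3$, so the same estimates give $|\nabla u|=O(\epsilon)$ for $\rho\leq3$.
For $\rho\geq2$, boundedness forces the zeroth Fourier coefficient of $u$ in $z$ to be constant, and the $k$th to be a multiple of the Bessel function $K_0(|k|\rho)$ for $k\neq0$.
Therefore
\begin{equation}\label{eqn:decay}
|\nabla u|=O(\epsilon e^{-\rho})\quad\text{on }\bar\Omega.
\end{equation}

Let $a=1+2/m$ and define
$$w=a(\log\rho-u),\qquad\psi=\frac{\log\rho-mw}{m+1}=-\log\rho+\frac{m+2}{m+1}\,u.$$
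The functions $U_0=\psi$ and $U_1=\cdots=U_m=\psi+w$ solve (\ref{eqn:laplace}) and have sum $\log\rho$.
The closed form in (W) differs from $(2/m)\,d\rho/\rho$ by $O(\epsilon e^{-\rho})$ because of (\ref{eqn:decay}).
Integrating the difference inwards from $\rho=\infty$, we obtain a primitive
$$\nu=(2/m)\log\rho+O(\epsilon).$$
Let $\beta=\nu-\psi$.
Then (\ref{eqn:metric}) is locally the metric in (W), with $x_0=t+\phi$ and $(x_1,\ldots,x_m)=(\phi,y)$, and hence it is vacuum.
Condition (i) of Definition \ref{defn:cylinder} follows from (\ref{eqn:decay}).
Condition (ii) holds because $e^{-\nu}$ is bounded and $e^{-\psi}$ is comparable to $\rho$.

Consider a non-zero null vector $X$ tangent to $\partial M$.
The number $\nabla^2w(X,X)$ is unchanged by conformal rescaling of the metric, because $g(X,X)=dw(X)=0$.
Locally $e^{-2\psi}g=-dx_0^2+h$, where
$$h=e^{2w}(d\phi^2+|dy|^2)+e^{2\beta}(d\rho^2+dz^2).$$
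It thus suffices to show that the $h$-Hessian of $w$ is positive definite on $\ker dw$ along $\{w=0\}$.
This Hessian has no mixed terms between the $(\phi,y)$ directions and the $(\rho,z)$ directions.
On the former it equals $|dw|_h^2\,h$.
On a Euclidean unit vector $Y$ tangent to $\partial\Omega$, it equals
$$D^2w(Y,Y)+\langle\nabla\beta,\nabla w\rangle,$$
where all operations are Euclidean.
The first term is $O(\epsilon)$, because $w$ has bounded gradient and vanishes on the curve $\partial\Omega$ of curvature $O(\epsilon)$.
The second term is $a^2+O(\epsilon)$.
\end{proof}

The equations place no condition on $f$ beyond smoothness.
A vacuum extension would impose one.

\begin{lem}\label{lem:analytic}
Consider a vacuum cylinder $M$ which is strongly pseudoconvex at every point of $\partial M$.
If $M$ has a proper vacuum extension, then its profile is real analytic on some open interval.
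\end{lem}
\begin{proof}
Lemma \ref{lem:rigidity} gives a point $b\in\partial M$ and a vacuum metric $g'$, on a neighborhood $V$ of $b$, which equals $g$ on $V\cap M$.
The set $V\cap M$ is strongly pseudoconvex at $b$ for $g'$, because $g$ and $g'$ have the same $1$-jet at $b$.
After shrinking $V$, the Killing fields $\partial_t,\partial_\phi,\partial_{y_1},\ldots,\partial_{y_{m-1}}$ on $V\cap M$ extend to Killing fields $Z_0,\ldots,Z_m$ of $g'$ by (K).
The field $Z_0$ is timelike at $b$ by continuity.
After shrinking $V$ again, to a box in the coordinates $(t,\phi,y,w,z)$, we can give $V$ an analytic structure in which $g'$ is analytic by (A).
Killing fields of analytic metrics are analytic, and so $Z_0,\ldots,Z_m$ are analytic.

On $V\cap M$, formula (\ref{eqn:metric}) gives
$$\det\big(g'(Z_i,Z_j)\big)=-r^2,\qquad r=e^{(m+1)\psi+mw},$$
and so $r$ extends to an analytic function $\tilde r$ near $b$.
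Let $J$ denote the operator on $1$-forms near $b$ defined by
$$J\alpha=\tilde r^{-1}*(Z_0^\flat\wedge\cdots\wedge Z_m^\flat\wedge\alpha),$$
where $*$ and $\flat$ refer to $g'$.
Then $J$ is analytic, and $J\,d\rho=dz$ on $V\cap M$ for a suitable orientation.

We prove and use the lemma only for cylinders in \textit{Weyl coordinates}, meaning that $r=\rho$, and we take this normalization as part of the term \textit{vacuum cylinder}.
The cylinders constructed in Lemma \ref{lem:existence} satisfy it by the definition of $\psi$.
The analytic form $J\,d\tilde r$ then equals $dz$ on $V\cap M$.
It is therefore closed near $b$, and it has an analytic primitive $\tilde z$ extending $z$.

The analytic function $g'(Z_1,Z_1)$ equals $e^{2\psi}(e^{2w}-1)$ on $V\cap M$.
It vanishes on $\partial M$ and has non-zero differential there, and so $\partial M$ is an analytic hypersurface near $b$.
The form $d\tilde z$ does not vanish on $T_b\partial M$.
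Hence some analytic curve through $b$ in $\partial M$ is parametrized by $\tilde z$.
Along that curve $\tilde r=R(\tilde z)$, and we conclude that $R$ is analytic near $z(b)$.
\end{proof}

\begin{thm}\label{thm:counterexample}
For each $n\geq4$, there exists an extendible, stationary, stably causal vacuum spacetime of dimension $n$, every proper extension of which contains both a closed timelike curve and a point at which the Ricci tensor is non-zero.
\end{thm}
\begin{proof}
Take a smooth, periodic, nowhere analytic function, such as
$$f(z)=\sum_{k\geq1}e^{-2^{k/2}}\cos(2^kz).$$
Lemma \ref{lem:existence} gives a vacuum cylinder in Weyl coordinates with profile $1+\epsilon f$.
Lemma \ref{lem:cylinders}, Proposition \ref{prop:loops}, and Lemma \ref{lem:analytic} give the remaining assertions.
\end{proof}

\section{Horizons}\label{sec:horizons}
We isolate an order-theoretic condition on a boundary in \S\ref{subsec:lower}, and show that globally hyperbolic spacetimes satisfy it.
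We describe the shape of such a boundary in \S\ref{subsec:shape} and solve the Einstein equations across it in \S\ref{subsec:solving}.
Throughout, $n=D+1\geq3$.

\subsection{Lower sets and gluing}\label{subsec:lower}

\begin{defn}
Consider an extension $(N,g)$ of $M$.
A \textit{horizon} $(V,P)$ consists of a connected open set $V\subset N$ and a lower set $P$ of $V$, such that $\varnothing\neq P\neq V$ and $P$ is an open and closed subset of $M\cap V$.
We write $H$ for the boundary of $P$ in $V$.
\end{defn}

The set $H$ is non-empty and disjoint from $M$.
We can always shrink $V$ to a connected open neighborhood of a point of $H$, intersecting $P$ with it.
The next lemma is a version for smooth metrics of \cite[Proposition 2.2]{sbierski:proof}.
We prove it by comparing the bounded intervals of two overlapping open sets, in the spirit of \cite[\S4]{krishnan}.

\begin{lem}\label{lem:horizons}
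Every proper extension of a globally hyperbolic spacetime contains a horizon, possibly after a reversal of time.
\end{lem}
\begin{proof}
By Lemma \ref{lem:exit} and a possible reversal of time, there exist a simple set $C$ and points $x\ll_Cb$ with $x\in M$ and $b\notin M$.
Let
$$V=\{y\;|\;x\ll_Cy\},\qquad P=\{y\in V\;|\;[x,y]_C\subset M\}.$$
The set $V$ is connected and open, and $P$ is a lower set of $V$ missing $b$.
The compact sets $[x,y]_C$ depend upper semicontinuously on $y$, and $[x,x]_C=\{x\}$.
Hence $P$ is open and contains all points of $V$ near $x$.

Consider a sequence $y_j$ in $P$ converging to some $y\in M\cap V$, and choose $y^+$ with $y\ll_My^+$.
Suppose $x\ll_Cz\ll_Cy$.
For large $j$, we have $z\ll_Cy_j\ll_My^+$.
A causal curve in $C$ from $x$ through $z$ to $y_j$ stays inside $[x,y_j]_C\subset M$, and so $z\in[x,y^+]_M$.
This last interval is compact and hence closed in $N$.
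It therefore contains $[x,y]_C$ by Lemma \ref{lem:dense}, and so $y\in P$.
\end{proof}

Beyond a horizon, we can change the metric at will without creating loops.

\begin{lem}\label{lem:gluing}
Consider a horizon $(V,P)$, a point $b\in H$, and a smooth Lorentzian metric $g'$ on $V$ which equals $g$ on $P$.
After $V$ is shrunk about $b$, the union
$$M'=M\cup_P(V,g')$$
of $M$ and $V$ along $P$ alone is a proper extension of $M$.
It is causal if $M$ is causal.
\end{lem}
\begin{proof}
The metrics $g,g'$ agree at $b$.
We can thus shrink $V$ so that $(V,g')$ is causal and time-oriented by a field which is also future-directed and timelike for $g$.
The graph of the identification is closed in $M\times V$, because $N$ is Hausdorff and $P$ is closed in $M\cap V$.
Hence $M'$ is Hausdorff.
It is a proper extension because $b\notin P$.

The set $P$ is also a lower set for the order $\leqslant'_V$ of $g'$.
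Indeed, suppose a past-directed $g'$-causal curve started in $P$ and left it.
Up to its first exit, the curve would lie in $\bar P$, where $g'=g$.
The exit point would then belong to $P$, which is absurd.

Each relation $x\leqslant_{M'}y$ breaks into a finite chain of steps in $\leqslant_M$ and $\leqslant'_V$ by (\ref{eqn:cosheaf}).
A step in $\leqslant'_V$ which ends in $M$ ends in $P$.
It is therefore realized by a curve inside $P$, and it is a step in $\leqslant_M$.
Working backwards, we see that a chain ending in $M$ consists of steps in $\leqslant_M$.
A closed chain thus lies either wholly in $\leqslant_M$ or wholly in $\leqslant'_V$.
It is trivial when both are partial orders.
\end{proof}

\begin{eg}[A non-example]\label{eg:no.horizon}
No extension of a cylinder contains a horizon, by Proposition \ref{prop:loops} and Lemma \ref{lem:gluing} applied to $g'=g$.
\end{eg}

\subsection{The shape of a horizon}\label{subsec:shape}
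Consider a horizon $(V,P)$.
The set $H$ bounds an open lower set, and so it is a closed, achronal, locally Lipschitz hypersurface in $V$ \cite[Proposition 6.3.1]{he}.
The chronological past in $V$ of each point of $\bar P$ lies in $P$, and hence $\bar P$ is again a lower set.
Let
$$\Gamma=\{v\in\R^D\;|\;v^1\geq|v|/2\}.$$

The first half of the following proof is the touching argument of \cite{cbg}, in the form given in \cite{sbierski:dezornification}.
The second half follows the study of generators in \cite{beem.krolak}.

\begin{lem}\label{lem:dichotomy}
For each horizon $(V,P)$, there exist a point $b\in H$ and a smooth spacelike hypersurface $S$ through $b$ such that one of the following holds.
\begin{enumerate}
\item[(a)] $S\subset\bar P$.
\item[(b)] The point $b$ is interior to a null geodesic segment in $H$.
In some coordinates, orthonormal at $b=0$, the hypersurface $S$ is a ball about $0$ in $\{x^0=0\}=\R^D$, and the set $O=P\cap S$ satisfies $0\in\bar O$ and $(O+\Gamma)\cap S\subset O$.
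\end{enumerate}
\end{lem}
\begin{proof}
We can assume that $V$ is simple.
Let $F=V\setminus P$, and write $J^-(q)$ for $\{y\;|\;y\leqslant_Vq\}$.

Suppose that some $p\in H$ is not the future endpoint of a null geodesic segment in $H$.
Then $F\cap J^-(p)=\{p\}$.
For a causal geodesic from another point of $F$ to $p$ would lie in $F\cap\bar P=H$, and it would be null by achronality.
Let $K$ be a compact neighborhood of $p$ in $V$.
The graph of $\leqslant_V$ is closed, and so $F\cap J^-(q)$ misses $\partial K$ for some $q$ near $p$ with $p\ll_Vq$.
The smooth function
$$d(y)=-g(\exp_q^{-1}y,\exp_q^{-1}y)$$
attains its maximum on $F\cap J^-(q)\cap K$ at some point $b$.
This point is interior to $K$, and $b\ll_Vq$ because $d(b)\geq d(p)>0$.
Near $b$, the level set $S$ of $d$ through $b$ is smooth and spacelike.
Points just to its past have larger values of $d$, and hence they lie in $P$.
Thus (a) holds.

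Suppose instead that every point of $H$ is the future endpoint of a null segment in $H$.
Two consecutive null segments in $H$ cannot form a corner, by achronality.
As $H$ is closed, each such segment therefore continues into the past within $H$ until it leaves $V$.
Choose $b$ interior to one segment, and choose coordinates, orthonormal at $b=0$, in which the segment has future tangent $\partial_0+\partial_1$ at $b$.
The directions of the segments ending at points of $H$ near $b$ converge to this direction.
For any other limiting direction would give a segment in $H$ forming a corner at $b$.

Near $b$, write $P=\{x^0<\zeta(x^1,\ldots,x^D)\}$ for a Lipschitz function $\zeta$ with $\zeta(0)=0$.
Wherever $\zeta$ is differentiable, the tangent plane of $H$ contains no timelike vector and contains the null tangent of a segment.
The plane is then the orthogonal complement of that tangent.
Hence $d\zeta\rightarrow dx^1$ as we approach $0$ through points of differentiability.
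By Rademacher's Theorem, $\zeta-x^1$ has Lipschitz constant at most $1/4$ on a small ball $S$.
Then
$$\zeta(x+v)\geq\zeta(x)+|v|/4$$
whenever $v\in\Gamma$ and $x,x+v\in S$.
Thus $O=\{\zeta>0\}$ satisfies (b).
\end{proof}

\subsection{Solving the equations across a horizon}\label{subsec:solving}
A Riemannian metric $q$ and a symmetric $2$-tensor $k$ satisfy the \textit{vacuum constraints} where the following expression vanishes:
$$\mathscr{C}(q,k)=\big(\mathrm{Scal}_q-|k|_q^2+(\tr_qk)^2,\;\operatorname{div}_qk-d\tr_qk\big).$$
We can correct an error in the constraints by pushing it along a cone.
Solutions localized in cones first appear in \cite{carlotto.schoen}, and the use of conically supported convolution kernels to obtain them is due to \cite{mao.tao}.

\begin{lem}\label{lem:constraints}
Consider smooth data $(q,k)$ on a ball $S$ about $0$ in $\R^D$, with $q(0)$ the Euclidean metric $e$.
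Suppose that $\mathscr{C}(q,k)=0$ on an open set $O\subset S$ satisfying $(O+\Gamma)\cap S\subset O$.
Then there exist smooth data on a smaller ball about $0$ which satisfy the vacuum constraints and equal $(q,k)$ on the part of $O$ in that ball.
\end{lem}
\begin{proof}
The linearization of $\mathscr{C}$ at $(e,0)$ is
$$L(\dot q,\dot k)=(\partial_i\partial_jh^{ij},\;\partial_i\pi^{ij}),\qquad h=\dot q-(\tr\dot q)e,\quad\pi=\dot k-(\tr\dot k)e.$$
The substitution $(\dot q,\dot k)\mapsto(h,\pi)$ is invertible because $D\geq2$.
Choose smooth functions $\omega_0,\ldots,\omega_D$ on the unit sphere, supported in $-\Gamma$, such that
$$\int\omega_0(\vartheta)\,d\vartheta=1,\qquad\int\omega_l(\vartheta)\,\vartheta^j\,d\vartheta=\delta^j_l\quad(1\leq j,l\leq D).$$
They exist because the coordinate functions are linearly independent on each non-empty open subset of the sphere.
Define
$$E^{ij}(x)=\omega_0(x/|x|)\frac{x^ix^j}{|x|^D},\qquad K_l^{ij}(x)=\omega_l(x/|x|)\frac{x^ix^j}{|x|^{D+1}}.$$
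For every smooth function $\omega$ on the sphere, the field $\omega(x/|x|)\,x/|x|^D$ has divergence $(\int\omega)\delta_0$.
Also $\partial_jE^{ij}=\omega_0(x/|x|)\,x^i/|x|^D$.
Hence $\partial_i\partial_jE^{ij}=\delta_0$ and $\partial_iK^{ij}_l=\delta^j_l\delta_0$.
For compactly supported $f=(f_0,\ldots,f_D)$, let $Gf$ be the pair $(\dot q,\dot k)$ corresponding to
$$h=E*f_0,\qquad\pi=\sum_lK_l*f_l.$$
Then $LGf=f$, the operator $G$ commutes with translations, and $(Gf)(x)$ depends only on the restriction of $f$ to $x+\Gamma$.

Fix an integer $s>D/2$ and write $B_\lambda$ for the ball of radius $\lambda$ about $0$.
Let $\mathscr{H}$ be the space of all $f\in H^s(\R^D)$ supported in $\bar B_2$, and let $\mathscr{X}=H^{s+2}(B_2)\times H^{s+1}(B_2)$.
The kernels $E,\partial E,K_l$ are locally integrable.
The distributions $\partial^2E$ and $\partial K_l$ are homogeneous of degree $-D$ and smooth away from $0$, and so they have bounded Fourier transforms.
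Thus $G:\mathscr{H}\rightarrow\mathscr{X}$ is bounded.
The map $\mathscr{C}$ is smooth from a neighborhood of $(e,0)$ in $\mathscr{X}$ to $H^s(B_2)$, because $H^s$ is an algebra.

The rescaled data $d_r(x)=(q(rx),rk(rx))$ satisfy the constraints on $O/r$, and they converge smoothly on $B_3$ to $(e,0)$ as $r\rightarrow0$.
Choose a smooth function $\chi$ supported in $B_{3/2}$ and equal to $1$ on $B_1$.
For $|a|<1/4$, let a superscript $a$ denote translation by $a$, and define
$$T_a(f)=\chi^a\cdot\big(f-\mathscr{C}(d_r^a+Gf)\big)\in\mathscr{H}.$$
The derivative of $T_a$ at $f$ is $\chi^a\big(L-D\mathscr{C}(d_r^a+Gf)\big)G$.
It has norm at most $1/2$ on some closed ball about $0$ in $\mathscr{H}$, for all $a$ and all small $r$.
Moreover $T_a(0)\rightarrow0$ as $r\rightarrow0$, uniformly in $a$.
We can therefore fix $r$ so that each $T_a$ contracts that ball into its interior.
Let $f$ be the fixed point of $T_0$.
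Then $\mathscr{C}(d_r+Gf)=0$ on $B_1$.

If $f'\in\mathscr{H}$ vanishes on $O/r$, then $Gf'$ vanishes on $B_2\cap(O/r)$ by the cone condition.
Hence $T_0(f')$ vanishes on $O/r$.
Iterating from $f'=0$, we see that $d_r+Gf=d_r$ on $B_2\cap(O/r)$.

For smoothness we use the parameter trick of \cite{angenent}.
The map $(a,f')\mapsto T_a(f')$ is smooth, and so the fixed point of $T_a$ depends smoothly on $a$ by the Implicit Function Theorem.
That fixed point is the translate $f^a$, by uniqueness.
Therefore all derivatives of $f$ lie in $H^s$, and $f$ and $Gf$ are smooth.
Undoing the rescaling gives the result.
\end{proof}

The corrected data evolve without disturbing $P$ to their future, because $P$ is a lower set.

\begin{prop}\label{prop:vacuum}
Consider a vacuum spacetime $M$, some extension of which contains a horizon.
Then $M$ has a proper vacuum extension, which is causal if $M$ is causal.
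\end{prop}
\begin{proof}
Take a horizon $(V,P)$, and take $b$ and $S$ as in Lemma \ref{lem:dichotomy}.
Let $(q,k)$ be the data induced by $g$ on $S$.
The tensor $\Ric(g)$ vanishes on $\bar P$, and so $(q,k)$ satisfy the vacuum constraints on $S\cap\bar P$.
In case (a), let $(q',k')=(q,k)$ and $O=S$.
In case (b), let $(q',k')$ be the data given by Lemma \ref{lem:constraints}, and shrink $S$ accordingly.

We recall local existence in the wave gauge with background $g$ \cite[Chapter 7]{he}, \cite[Chapter 14]{ringstrom}.
For a Lorentzian metric $g'$, let $W$ be the $g'$-trace of the difference $\nabla^{g'}-\nabla^g$ of Levi-Civita connections.
The reduced equation
\begin{equation}\label{eqn:reduced}
\Ric(g')-\tfrac12\mathscr{L}_Wg'=0
\end{equation}
is a quasilinear wave system with principal part $-\frac12g'^{\alpha\beta}\partial_\alpha\partial_\beta g'_{\mu\nu}$.
Prescribe the $1$-jet of $g'$ along $S$ by requiring that it induce $(q',k')$, have the same lapse and shift as $g$, and satisfy $W=0$.
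Then (\ref{eqn:reduced}) has a smooth solution near $b$.
The solution is vacuum because $(q',k')$ satisfy the constraints.

The prescription is local and $g$ itself satisfies $W=0$.
Hence $g$ and $g'$ have the same $1$-jet along $\bar O$, and in particular at $b$.
The left side of (\ref{eqn:reduced}) takes the value $\Ric(g)$ at $g$.
Near $b$, the difference $g'-g$ therefore solves a linear wave system with smooth coefficients, principal part $g^{\alpha\beta}\partial_\alpha\partial_\beta$, and source a constant multiple of $\Ric(g)$.
By finite speed of propagation, $g'=g$ at a point $y$ near $b$ whenever the solid causal cone between $y$ and $S$ lies in $\bar P$ and has its base in $O$.

This condition holds for every $y\in P$ near $b$ on or to the future of $S$, because $P$ is a lower set.
In case (a), it also holds to the past of $S$, because $\bar P$ is a lower set containing $S$.
We then let $b'=b$.
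In case (b), we let $b'\in H$ be a point slightly to the future of $b$ on the null segment through $b$.
In both cases, $g'$ is a vacuum metric on a neighborhood of $b'$ and equals $g$ on the part of $P$ in that neighborhood.
The result follows from Lemma \ref{lem:gluing}.
\end{proof}

\begin{thm}\label{thm:hyperbolic}
Every extendible, globally hyperbolic vacuum spacetime of dimension $n\geq3$ has a proper extension which is vacuum and causal.
\end{thm}
\begin{proof}
Combine Lemma \ref{lem:horizons} with Proposition \ref{prop:vacuum}.
\end{proof}

\begin{eg}[Cosmic censorship]\label{eg:censorship}
Smooth vacuum initial data have a maximal globally hyperbolic development \cite{cbg}.
One can ask that the development have no proper smooth extension, or only that it have no proper smooth vacuum extension.
The two requests single out the same initial data by Theorem \ref{thm:hyperbolic}.
They differ for stably causal spacetimes by Theorem \ref{thm:counterexample}.
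\end{eg}

\section{Future directions for extensions}\label{sec:future}
A stably causal spacetime with a complete timelike Killing field is causally continuous \cite{javaloyes.sanchez}.
Geroch's two expectations therefore fail for causally continuous vacuum spacetimes and hold for globally hyperbolic ones.
The one standard condition in between is causal simplicity, and we do not know on which side it falls.

Another question concerns regularity.
We have worked with smooth metrics, as Geroch did, and (K) is stated for such metrics.
We have not shown that the spacetimes of Theorem \ref{thm:counterexample} admit no extensions as weak solutions of the vacuum equations.

\end{document}
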